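\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
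\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\class}{\mathrm{B}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\kn}{\mathrm{log}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Infinite root stacks and motives of log schemes]
{Infinite root stacks and the profinite motivic homotopy type of log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi, Scherotzke, Sibilla and Talpo proved that the Kato--Nakayama space and the infinite root stack of a fine saturated log scheme over $\bC$ have the same profinite homotopy type. They suggested that the root stack should also approximate the motive of the log scheme. We lift their comparison map to the stable motivic homotopy category, over any noetherian base of finite dimension, and prove that it is an equivalence after profinite completion. This holds for every motivic spectrum and at every prime, including the residue characteristics. Under a mild condition at real points we also compute the difference between the two sides before completion. For motivic cohomology the infinite root stack may be replaced by the pro-system of finite root stacks, but for $K$-theory it may not.
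\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a fine saturated (fs) log scheme locally of finite type over $\bC$. Over a point where the log structure has rank $r$, the Kato--Nakayama space $X_\kn$ of \cite{KN} has fiber $(S^1)^r$, while the infinite root stack $\sqrt[\infty]{X}$ of \cite{TV} has reduced fiber $\class\widehat{\bZ}^r$. Carchedi, Scherotzke, Sibilla and Talpo constructed a map
$$\Phi_X\colon X_\kn\to\sqrt[\infty]{X}_{top}$$
and showed that it is an equivalence on profinite homotopy types \cite[Theorem 6.4]{CSST}. Talpo and Vistoli later described this map in modular terms \cite{TV2}. In \cite{CSST2} the comparison was extended to the Kummer \'etale topos and, for log regular $X$ and at invertible primes, to the locus $X^\circ$ where the log structure is trivial.

These results concern Betti and \'etale realizations. The introduction of \cite{CSST} ends with the expectation that the infinite root stack also encodes the \emph{motive} of a log scheme, or a profinite approximation to it. Motives of log schemes have since been developed by Howell \cite{Howell}, Shuklin \cite{Shuklin} and Park \cite{Park1,Park2}. Several theories that are not $\bA^1$-invariant have been expressed through the infinite root stack in \cite{BLMP}. As far as we know, the motivic comparison has remained open. We prove it here in the stable motivic homotopy category $\SH$.

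\subsection{Motivic versions of the two constructions}

Let $S$ be a noetherian scheme of finite dimension, $X$ an fs log scheme locally of finite type over $S$, and $E\in\SH(S)$. We attach to these data two objects of $\SH(X)$, the category of motivic spectra on the underlying scheme.

The first is $E^\rt_X=\pi_*E$, where $\pi\colon\sqrt[\infty]{X}\to X$ is the projection. Here $\sqrt[\infty]{X}$ is the actual limit of the root stacks, as in \cite{TV}, and $\SH$ is extended to stacks by right Kan extension from affine schemes of finite valuative dimension.

The second object $E^\kn_X$ plays the role of the direct image along $\tau\colon X_\kn\to X$. In topology this direct image commutes with strict base change, and for log smooth $X$ it is the direct image from $X^\circ$. We define $E_X^\kn$ so that it has these two properties, using Olsson's stack of log structures. For Zariski log structures, which are the ones treated by Park, it computes his $E$-cohomology of $X$ (Proposition \ref{prop:park}). We do not compare it with the constructions of \cite{Howell,Shuklin}.

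\subsection{The comparison map and its cofiber}

Our main result is the following.

\begin{theorem*}[see Theorem \ref{thm:main}]
For every $E\in\SH(S)$ there is a canonical morphism
$$\Phi_X^*\colon E^\rt_X\to E^\kn_X$$
in $\SH(X)$, and it becomes an equivalence after profinite completion.
\end{theorem*}

The log structure may be any fs log structure on the \'etale site. We do not assume that $X$ is log smooth, that $E$ is oriented or bounded, or that any prime is invertible on $S$. For example, if $X$ is log smooth over a field of characteristic $p$, then $\sqrt[\infty]{X}$ and $X^\circ$ have the same motivic cohomology, algebraic cobordism and motivic stable cohomotopy modulo every integer, including $p$.

The theorem is a stable one, and we do not prove an unstable motivic version. Over $\bC$ its Betti realization is the sheaf-theoretic comparison along $\Phi_X$. From this, the gluing argument of \cite{CSST} recovers the topological theorem (Section \ref{sec:betti}).

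The completion cannot be omitted, and we can say what is lost without it. Write $E^+$ for the summand of $E_\bQ$ on which $\langle-1\rangle$ acts trivially.

\begin{theorem*}[see Theorem \ref{thm:fracture}]
Suppose that the log structure is Zariski, or that no residue field of $X$ is formally real, or that $E_\bQ=E^+$. Then there is a cartesian square
$$\xymatrix{E^\rt_X\ar[r]^{\Phi_X^*}\ar[d]&E^\kn_X\ar[d]\\ E^+\ar[r]&(E^+)^\kn_X.}$$
The map $\Phi^*_X$ is an equivalence if and only if $E^+$ vanishes at every point where the log structure is non-trivial.
\end{theorem*}

In \cite{CSST} the infinite root stack is treated as a pro-object. This makes no difference to the profinite \'etale homotopy type \cite[Theorem A]{CSST2}. It does make a difference in $\SH$: the pro-object gives the wrong answer for $K$-theory (Example \ref{ex:K}). For modules over motivic cohomology it gives the right one.

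\begin{theorem*}[see Theorem \ref{thm:pro}]
If $E$ is an $\HZ$-module, the main theorem also holds for the pro-system of finite root stacks. In particular, for $X$ of finite type over $S$ and all $m\geq1$,
$$\colim_n H^{i}\big(\sqrt[n]{X},\bZ/m(w)\big)\cong H^{i}_\kn\big(X,\bZ/m(w)\big).$$
\end{theorem*}

The topological proof uses triangulations and contractible neighborhoods to reduce to fibers. We use contracting actions of $\bA^1$ instead. The main difficulty is that $\pi$ is not representable, so proper base change does not apply to it. We cover $\sqrt[\infty]{X}$ by a scheme that is a limit of torus torsors, which we call a \emph{solenoid}. Solenoids are acyclic for torsion spectra, and this particular one satisfies a finite form of descent for rational spectra. This gives base change for $\pi$, and reduces the theorem to a computation on twisted toric varieties.

Several ideas are borrowed. The contraction principle is classical \cite{Springer,Richarz}. Killing the cohomology of $\Gm$ by extracting roots underlies tame nearby cycles, treated motivically in \cite[Chapter 3]{Ayoub}. The descent argument follows \cite{Mathew} and \cite[Section 11]{BS}. A universal Kato--Nakayama space over Olsson's stack appears in \cite{TV2}.

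\subsection*{Description of content}
Section \ref{sec:prestacks} extends $\SH$ to prestacks and proves a base change theorem for tori. Section \ref{sec:solenoid} studies solenoids. In Section \ref{sec:map} we prove base change for $\pi$ and define $\Phi_X^*$. Section \ref{sec:local} constructs local models, and Section \ref{sec:equivalence} proves the first two theorems. Section \ref{sec:motive} treats the pro-system, Park's theory and the Betti realization. Appendix \ref{appendix} states the standard facts that we use, labelled (M1)--(M5) and (L1)--(L3).

\subsection*{Notations and conventions}
Log structures are fs and live on the \'etale site. The base $S$ carries the trivial log structure. Positive integers used as indices are ordered by divisibility. We usually denote a motivic spectrum and its pullbacks by the same letter. For $f\colon Y\to U$ smooth we put $M(Y)=f_\sharp\one$, so that $M(\Gm)=\one\oplus\one(1)[1]$.

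An object $F$ is \emph{torsion} if $F_\bQ=0$, and \emph{rational} if $F=F_\bQ$. We write $F_\bQ=F^+\oplus F^-$ for the decomposition in which $\langle-1\rangle$ acts on $F^\pm$ by $\pm1$. The \emph{profinite completion} of $F$ is $\lim_m F/m$. A map becomes an equivalence after profinite completion exactly when it is an equivalence modulo every $m$, that is, when its cofiber is rational.

For $D\to U$ finite \'etale, $G_D$ denotes the torus $\Res_{D/U}\Gm$. A $G_D$-torsor is the same thing as a line bundle on $D$, so it is Zariski locally trivial on $U$. We decompose $U$ whenever we need the degree of $D$ to be constant.

\section{Motivic spectra on prestacks}\label{sec:prestacks}

\subsection{Definitions}
Fix an infinite cardinal that bounds the size of all rings under consideration. A \textbf{test scheme} is an affine scheme within this bound that has finite valuative dimension. Test schemes have finite Krull dimension, and they include the noetherian affine schemes of finite dimension. An affine scheme that is of finite type or integral over a test scheme is again a test scheme \cite[Section 2.3]{EHIK}.

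\begin{definition}
A \textbf{prestack} is a presheaf of spaces on test schemes. A \textbf{point} of a prestack is a map to it from the spectrum of a field. For a prestack $\cX$ we put
$$\SH(\cX)=\lim_{U\to\cX}\SH(U),$$
where $U$ ranges over test schemes and the transition functors are pullbacks.
\end{definition}

Every morphism $f$ of prestacks gives an adjunction $f^*\dashv f_*$. By Nisnevich descent we recover the usual category for schemes that are locally test schemes. For the finite root stacks of the introduction we recover the lisse extension of \cite{KR}, because they have smooth covers with Nisnevich local sections \cite[Theorem 1.2]{DH}.

Homotopy invariance and localization pass to prestacks, since they can be checked on test schemes. By (M3), an object of $\SH(\cX)$ vanishes if it vanishes at all points. This is the reason for the restriction on dimension, and we use it often.

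\begin{lemma}[smooth base change]\label{lem:smooth}
Let $f\colon\cX'\to\cX$ be a morphism of prestacks whose base change to any test scheme is a smooth quasi-separated algebraic space. Then $f^*$ commutes with direct image along any morphism $\cY\to\cX$.
\end{lemma}

\begin{proof}
A quasi-separated algebraic space has a Nisnevich cover by a scheme \cite[Theorem 3.4.2.1]{SAG}. If the space is smooth over a test scheme $U$, the \v{C}ech nerve of this cover consists of smooth $U$-schemes. Pullback from $U$ therefore has a left adjoint, namely the colimit of the left adjoints for the terms of the nerve, and it is compatible with base change. These functors assemble into a left adjoint $f_\sharp$ of $f^*$ that commutes with all pullbacks. Now pass to right adjoints.
\end{proof}

\begin{definition}
Let $f\colon\cY\to\cX$ be a morphism of prestacks. An object $F\in\SH(\cY)$ is \textbf{$f$-good} if, for every morphism $g\colon U'\to U$ of test schemes over $\cX$, the base change map $g^*f_{U*}F\to f_{U'*}F$ is an equivalence.
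\end{definition}

\begin{lemma}\label{lem:good}\mbox{}
\begin{enumerate}
\item If $F$ is $f$-good, then $f_*F$ commutes with base change along every morphism of prestacks.
\item The $f$-good objects are closed under fibers, cofibers and retracts.
\item If each test scheme over $\cX$ has a Nisnevich cover by test schemes over which $F$ is good, then $F$ is $f$-good.
\item Let $h\colon\cZ\to\cY$. If $F\in\SH(\cZ)$ is $h$-good and $fh$-good, then $h_*F$ is $f$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is good, the objects $f_{U*}F$ define an object of $\SH(\cX)$. Since $\cY=\colim_U\cY_U$, we have $\Hom(f^*K,F)=\lim_U\Hom(K|_U,f_{U*}F)$, so this object is $f_*F$. The same description holds after any base change, which gives (1). Part (2) is clear, (3) follows from smooth base change, and (4) follows from (1) applied to $h$.
\end{proof}

\subsection{Contraction and base change for tori}

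\begin{lemma}[contraction]\label{lem:contraction}
Let $p\colon\cY\to\cX$ be an affine morphism of finite presentation with a section $s$. Let $a\colon\bA^1\times\cY\to\cY$ be an action of the multiplicative monoid over $\cX$, with $a(0,-)=sp$. Let $K\in\SH(\cY)$, and suppose that $a^*K$ and $\mathrm{pr}^*K$ are equivalent on $\Gm\times\cY$. Then the restriction map $p_*K\to s^*K$ is an equivalence.
\end{lemma}

\begin{proof}
The fiber of $K\to s_*s^*K$ is the extension by zero of the restriction of $K$ to a $\Gm$-stable open, so it satisfies the same hypothesis. We may therefore assume $s^*K=0$, and we must show $p_*K=0$.

Now $a^*K$ vanishes on $0\times\cY$, so the given equivalence extends to a map $\theta\colon a^*K\to\mathrm{pr}^*K$. Let $\epsilon\colon p^*p_*K\to K$ be the counit, and consider
$$\mathrm{pr}^*p^*p_*K=a^*p^*p_*K\xrightarrow{a^*\epsilon}a^*K\xrightarrow{\theta}\mathrm{pr}^*K.$$
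Since $\mathrm{pr}^*$ is fully faithful, the restrictions of this map to $0$ and to $1$ are homotopic. The first is null, and the second is $\epsilon$ followed by an equivalence. Hence $\epsilon$ is null, and so is its adjoint, the identity of $p_*K$.
\end{proof}

\begin{proposition}\label{prop:torus}
Let $D$ be finite \'etale over a test scheme $U$, and let $p\colon G=G_D\to U$ be the projection. Let $K\in\SH(G)$. Suppose that for some $n\geq1$ the pullbacks of $K$ along $(g,h)\mapsto g^nh$ and $(g,h)\mapsto h$ are equivalent on $G\times_UG$. Then $K$ is $p$-good.
\end{proposition}

\begin{proof}
We use induction on the degree of $D$, the case of degree $0$ being trivial. The hypothesis is stable under base change, so it is enough to treat a single morphism $f\colon U'\to U$. Primes denote base change along $f$. Let $u\colon G\to\overline G=\Res_{D/U}\bP^1$ be the inclusion, let $\bar p\colon\overline G\to U$ be the projection, and put
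$$C=\cofib\big(f^*u_*K\to u'_*f^*K\big)\in\SH(\overline G{}').$$
By proper base change, we have to prove that $\bar p'_*C=0$.

Let $U_1\to U$ be the finite \'etale scheme of ordered decompositions $D=I_0\sqcup I_\infty\sqcup J$. Over $U_1$, consider the open subscheme
$$\Omega=\Res_{I_0/U_1}(\bP^1\setminus\infty)\times\Res_{I_\infty/U_1}(\bP^1\setminus0)\times G_J$$
of $\overline G$. It contains $G$ and is a vector bundle over $G_J$. Let $s$ be its zero section, and let $t\in\bA^1$ act on it by the scalar $t^n$. For invertible $t$ this is translation by the $n$-th power of $(t,t^{-1},1)\in G$. By smooth base change, $(u_*K)|_\Omega$ therefore satisfies the hypothesis of Lemma \ref{lem:contraction}. Writing $r\colon G\to G_J$ for the projection, we get
\begin{equation}\label{eq:stratum}
r_*K\xrightarrow{\ \sim\ }s^*u_*K,
\end{equation}
and likewise over $U'$. Thus $s'^*C$ is the cofiber of the base change map for $r_*K$. The map $r$ is the structure map of the torus $G_{I_0\sqcup I_\infty}$ over the test scheme $G_J$. By induction, $s'^*C=0$ over the part of $U_1$ where $J$ is non-empty.

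A point of $\overline G{}'$ decomposes $D$ according to where it takes the value $0$, the value $\infty$, or neither. It therefore factors through $s'$ without any field extension. It follows that $C$ is supported on the finite \'etale $U'$-scheme $\Res\{0,\infty\}$. The constant sections $0$ and $\infty$ are disjoint open and closed subschemes of it, so
$$\bar p'_*C=0^*C\oplus\infty^*C\oplus C''.$$
For $I_0=D$, the equivalence \eqref{eq:stratum} says that $\bar p_*u_*K\to0^*u_*K$ is an equivalence. Together with its analogue over $U'$ and proper base change, this shows that the projection $\bar p'_*C\to0^*C$ is an equivalence. Hence $\infty^*C=C''=0$. Exchanging $0$ and $\infty$ gives $0^*C=0$.
\end{proof}

\section{The motivic homotopy type of a solenoid}\label{sec:solenoid}

\subsection{Power maps}
Let $\cY$ be a prestack, $D\to\cY$ a finite \'etale morphism of degree $d$, and $L$ a line bundle on $D$. Let $V(L)=\Res_{D/\cY}L$, a vector bundle on $\cY$, and let $Q(L)\subseteq V(L)$ be the $G_D$-torsor of nowhere vanishing sections. We put
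$$C(L)=\cofib\big(M(Q(L))\to\one\big).$$
Raising sections to the $k$-th power gives a map $[k]\colon C(L)\to C(L^{k})$.

Let $u_i\colon\cY_i\to\cY$ be the finite \'etale morphism classifying decompositions $D=I\sqcup J$ with $I$ of degree $i$.

\begin{lemma}\label{lem:filtration}
The object $C(L)$ has a finite filtration, compatible with the power maps, whose graded pieces are
$$u_{i\sharp}\big(\Th V(L|_I)\otimes M(Q(L|_J))\big),\qquad 1\leq i\leq d.$$
In particular, $M(Q(L))$ is dualizable.
\end{lemma}

\begin{proof}
Let $V^{i}\subseteq V(L)$ be the open locus of sections with at most $i$ zeros on the geometric fiber of $D$. The power maps respect these loci. We have $V^0=Q(L)$ and $M(V^d)=\one$. The map $V(L|_I)\times_{\cY_i}Q(L|_J)\to V^i$ is \'etale. The preimage of the stratum $V^i\setminus V^{i-1}$ is $0\times Q(L|_J)$, which maps isomorphically onto it. Nisnevich excision now identifies $M(V^i)/M(V^{i-1})$ with the displayed object. Dualizability follows by induction on $d$.
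\end{proof}

\begin{lemma}\label{lem:power}\mbox{}
\begin{enumerate}
\item The map $[k]\otimes\one^+$ is an equivalence for all $k\geq1$.
\item Let $\cY$ be the spectrum of a field. For each prime $\ell$ there is a $k$, independent of $L$, such that $[k]\otimes\one/\ell$ is null. If $D$ is split, the same holds for $[k]\otimes\one^-$.
\item For each $m\geq1$ there is a $k$, depending only on $m$ and $d$, such that $[k]\otimes\HZ/m$ is null as a map of $\HZ$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
If two composable maps of cofiber sequences are null on both outer terms, their composite is null on the middle term. Hence a composite of $2^d$ filtered maps that are null on the graded pieces is null. By Lemma \ref{lem:filtration}, it is thus enough to prove each statement for the power map
$$\delta_k\colon\Th V(L|_I)\to\Th V(L^k|_I),$$
where $I$ has degree $i\geq1$.

Over a field $\kappa$ we can trivialize $L|_I$. Then $\delta_k\in\GW(\kappa)$ and $\delta_{kk'}=\delta_k\delta_{k'}$. The rank of $\delta_k$ is $k^i$, as one sees over an algebraic closure. Over a real closed field, $I$ is the base change of $\Spec(\bQ^a\times\bQ(\sqrt{-1})^b)$ with $a+2b=i$. By (M4), the signature of $\delta_k$ is the degree of the $k$-th power map of $\bR^a\times\bC^b$. For even $k$, this degree is $0$ if $a>0$ and $k^b$ if $a=0$.

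Part (1) can be checked at points, where it holds because the rank is non-zero. The rank and all signatures of $\delta_{2\ell}$ are divisible by $\ell$. By (M4), some power of $\delta_{2\ell}$ is then divisible by $\ell^2$, and so acts as zero on $\one/\ell$. If $D$ is split, all signatures of $\delta_2$ vanish, so $\delta_2$ is nilpotent on $\one^-$. This proves (2).

For (3) we may work over the stack classifying pairs $(I,L|_I)$. This is $\class N$, where $N=\Gm^i\rtimes\Sigma_i$ over $\bZ$. The map $\GL_i/N\to\class N$ is a $\GL_i$-torsor, so $\SH(\class N)$ is the limit of $\SH$ over its \v{C}ech nerve. Each term $Y$ of the nerve is a smooth $\bZ$-scheme. By (M5), the space of $\HZ$-linear maps between the two Thom spectra over $Y$ is naturally the discrete set $H^0(Y,\bZ)$. Over $\class N$ this mapping space is therefore the set of locally constant functions to $\bZ$. At every geometric point $\delta_k$ has the value $k^i$. Thus $\delta_{m^2}\otimes\HZ$ is divisible by $m^2$, and hence null modulo $m$.
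\end{proof}

\subsection{Acyclicity and descent}
All our tori will be twists of a split torus by a torsor under a finite group $\Gamma$ acting on its character lattice.

\begin{definition}
Let $T$ be such a torus over $\cY$. A \textbf{$T$-solenoid} $q\colon Q_\infty\to\cY$ is the limit of an inverse system of $T$-torsors $q_n\colon Q_n\to\cY$, in which each map $Q_{nk}\to Q_n$ is equivariant along the $k$-th power map of $T$.
\end{definition}

Suppose $T=G_D$. Then $Q_n=Q(L_n)$ with $L_{nk}^k\cong L_n$. Put
$$B_n=q_{n*}\one=M(Q_n)^\vee,\qquad B=\colim_nB_n.$$
Let $F\in\SH(\cY)$. By dualizability and continuity (M2), $q^*F$ is $q$-good, and
\begin{equation}\label{eq:projection}
q_{n*}q_n^*F=B_n\otimes F,\qquad q_*q^*F=B\otimes F.
\end{equation}
The fiber of $\one\to B_n$ is $\cI_n=C(L_n)^\vee$. We put $\cI=\colim_n\cI_n$.

\begin{proposition}\label{prop:acyclic}
Let $q$ be a $T$-solenoid. The unit $F\to q_*q^*F$ is an equivalence if $F$ is torsion. It is also an equivalence if $F=F^-$ and $T$ is split.
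\end{proposition}

\begin{proof}
First let $T=G_D$. By Lemma \ref{lem:power}(2), $\cI/\ell$ vanishes at every point, for every prime $\ell$. So $\cI$ is rational, and $\cI\otimes F=0$ for torsion $F$. If $T$ is split we can take $D$ split, and the same lemma gives $\cI\otimes\one^-=0$.

In general, write the character lattice of $T$ as a quotient of a permutation $\Gamma$-lattice. The quotient map splits rationally. We obtain homomorphisms $\iota\colon T\to G_D$ and $\rho\colon G_D\to T$ such that $\rho\iota$ is the $e$-th power map for some $e\geq1$. The induced torsors $Q'_n=Q_n\times^TG_D$ form a $G_D$-solenoid. The transition map $\phi\colon Q_{ne}\to Q_n$ factors through $Q'_{ne}$ by the formula $(y,g)\mapsto\rho(g)\phi(y)$, compatibly in $n$. Hence $Q_\infty$ is a retract of $Q'_\infty$ over $\cY$, and the first case applies.
\end{proof}

Solenoids are not acyclic for rational spectra. The following substitute will be enough.

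\begin{proposition}\label{prop:descent}
Let $q$ be a $G_D$-solenoid such that $Q_1$ is trivial. Every $F\in\SH(\cY)$ can be built by finitely many fibers, cofibers and retracts from
$$B\otimes F,\qquad B\otimes F_\bQ,\qquad B\otimes B\otimes F_\bQ.$$
\end{proposition}

\begin{proof}
The fiber of $F\to F_\bQ$ is torsion, so it equals the fiber of $B\otimes F\to B\otimes F_\bQ$ by Proposition \ref{prop:acyclic}. We may therefore assume that $F$ is rational.

We first show that each map $\one_\bQ\to(B_n)_\bQ$ has a retraction. On the plus part, $B_1^+\simeq B_n^+$ by Lemma \ref{lem:power}(1), and a section of $Q_1$ gives the retraction.

The object $\one^-$ vanishes at points of positive characteristic. By localization, we may thus assume that $2n$ is invertible on $\cY$ when treating the minus part. Identify $Q_1$ with $G_D$, and let $z\colon Y\to\cY$ be the fiber over $1$ of
$$Q_n\to Q_1=G_D\xrightarrow{\ g\mapsto g^2\ }G_D.$$
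This is a torsor under $G_D[2n]$, so it is finite \'etale. Consider a point of $\cY$ with values in a real closed field $R$. Over it $Q_n$ is trivial, and every square in $G_D(R)$ is a $2n$-th power. Hence $Y$ has an $R$-point over it.

The dualizable algebra $z_*\one$ has a trace map to $\one$, and the composite
$$\one\to B_n\to z_*\one\to\one$$
is the Euler characteristic of $Y$. At any point its signatures count real points of $Y$ by (M4), so they are non-zero. The composite is therefore invertible on $\one^-$, which gives the retraction.

It follows that each map $(\cI_n)_\bQ\to\one_\bQ$ is null. Restrict to the cofinal sequence of factorials, and reindex it by $\bN$. We claim that a composite of two levelwise null maps of $\bN$-indexed diagrams is null. Indeed, let $\Lambda_i$ be left adjoint to evaluation at $i$. Every diagram $K_\bullet$ sits in a cofiber sequence
$$\bigoplus_i\Lambda_{i}K_i\to K_\bullet\to\bigoplus_i\Lambda_{i+1}K_i[1].$$
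A levelwise null map out of $K_\bullet$ factors through the last term. Any map out of the last term is killed by a second levelwise null map. This proves the claim.

Apply the claim to $(\cI_\bullet\otimes\cI_\bullet)_\bQ\to(\cI_\bullet)_\bQ\to\one_\bQ$ and take colimits. We find that $\cI\otimes\cI\otimes F\to F$ is null, so $F$ is a retract of its cofiber. That cofiber is an extension of $B\otimes F$ by $\cI\otimes B\otimes F$, and the latter is the fiber of $B\otimes F\to B\otimes B\otimes F$.
\end{proof}

\section{Construction of the map}\label{sec:map}

Let $\cL$ be the stack of fs log structures, and let $\cL_S=\cL\times S$. The trivial log structure defines an open immersion $j\colon S\to\cL_S$. A log scheme over $S$ is the same thing as a scheme $X$ with a map $c\colon X\to\cL_S$, and strict morphisms are morphisms over $\cL_S$.

Except where schemes are specified, in Sections \ref{sec:map}--\ref{sec:equivalence} we allow $S$ to be any prestack and $X$ to be any prestack over $\cL_S$. Root stacks are defined by base change from $\cL$. We write $\pi_n\colon\sqrt[n]{X}\to X$ and $\pi\colon\sqrt[\infty]{X}=\lim_n\sqrt[n]{X}\to X$ for the projections.

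\begin{definition}
For $E\in\SH(S)$, we define objects of $\SH(X)$ by
$$E^\rt_X=\pi_*E,\qquad E^\kn_X=c^*j_*E.$$
\end{definition}

The second object commutes with strict base change by definition. To compare the two, we need the same property for the first.

\begin{proposition}\label{prop:basechange}
For every $E\in\SH(X)$, the object $\pi^*E$ is $\pi$-good. In particular, $E^\rt_X$ commutes with strict base change.
\end{proposition}

\begin{proof}
We may assume that $X$ is a test scheme. By Lemma \ref{lem:good}(3), we may also work Nisnevich locally on $X$. Charts exist only \'etale locally, so we first need a replacement for them.

\smallskip
\textbf{Step 1} (frames). A \emph{frame} is a finite \'etale $X$-scheme $D$ with a map of \'etale sheaves $e\colon D\to\Mbar$ whose image generates every stalk. We claim that frames exist Nisnevich locally.

Let $x\in X$. The indecomposable elements of $\Mbar_{\bar x}$ form a finite Galois set, which defines a frame over the residue field of $x$. The underlying cover extends to a finite \'etale cover $D^h$ of the henselization. Since $D^h$ is a finite disjoint union of henselian local schemes, the section $e$ extends from its closed fiber to all of $D^h$. These data descend to a Nisnevich neighborhood of $x$. The locus where $e$ generates is open, as one sees in a chart. This proves the claim.

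Fix a frame and put $G=G_D$. The section $e\in\Mbar(D)$ defines a line bundle $L_1$ on $D$, which we may assume to be trivial. On $D\times_X\sqrt[n]{X}$, the section $e/n$ defines a line bundle $L_n$. Let $\widetilde Q_n=Q(L_n)$ be the corresponding $G$-torsor over $\sqrt[n]{X}$. The pullbacks of these torsors to $\sqrt[\infty]{X}$ form a solenoid
$$q\colon Q_\infty=\lim_n\widetilde Q_n\to\sqrt[\infty]{X}$$
whose first term is trivial.

\smallskip
\textbf{Step 2} (finiteness). We claim that $\widetilde Q_n$ is a scheme, and that the map $\nu_n\colon\widetilde Q_n\to\widetilde Q_1=G$ is finite and finitely presented.

This can be checked \'etale locally on $X$. Near a geometric point $\bar x$, choose a chart with monoid $P=\Mbar_{\bar x}$. After shrinking, $D$ is split and $e$ is given by generators $p_1,\dots,p_d$ of $P$. By (L2) we have $\sqrt[n]{X}=[X_n/\mu_n(P)]$ with $X_n$ finite and finitely presented over $X$, and
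$$\widetilde Q_n=[(X_n\times\Gm^d)/\mu_n(P)].$$
Here $\mu_n(P)$ acts on $\Gm^d$ through the characters $p_i/n$. These generate its character group, so the action is free. Thus $\widetilde Q_n$ is the spectrum of the ring of invariants. Regard $\cO(X_n\times\Gm^d)$ as a module over $\cO(X\times\Gm^d)$ through the $n$-th power map. It is finitely presented, and the invariants are a direct summand of it. The claim follows.

\smallskip
\textbf{Step 3} (conclusion). Let $\rho_n\colon\widetilde Q_n\to X$ be the projection. The map $\nu_n$ is $G$-equivariant if $G$ acts on the target through $n$-th powers. Since $E$ is pulled back from $X$, smooth base change shows that $\nu_{n*}E$ satisfies the hypothesis of Proposition \ref{prop:torus}. That proposition, together with proper base change for $\nu_n$, shows that $E$ is $\rho_n$-good. By continuity,
\begin{equation}\label{eq:continuity}
(\pi q)_*E=\colim_n\rho_{n*}E,
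\end{equation}
and the same holds over every test scheme mapping to $X$. So $E$ is $\pi q$-good. It is also $q$-good. By Lemma \ref{lem:good}(4), $B\otimes E=q_*E$ is $\pi$-good.

This argument applies equally to $E_\bQ$. It also applies to the frame $D\sqcup D$, for which $B$ is replaced by $B\otimes B$. Proposition \ref{prop:descent} and Lemma \ref{lem:good}(2) now show that $E$ is $\pi$-good.
\end{proof}

The projection $\sqrt[\infty]{\cL_S}\to\cL_S$ is an isomorphism over the open substack $S$, so $j^*E^\rt_{\cL_S}=E$. By adjunction we obtain a map $E^\rt_{\cL_S}\to j_*E$.

\begin{definition}
The \textbf{comparison map} is the pullback of this map along $c$:
$$\Phi_X^*\colon E^\rt_X\simeq c^*E^\rt_{\cL_S}\longrightarrow c^*j_*E=E^\kn_X.$$
\end{definition}

It is a transformation of exact lax monoidal functors of $E$, and it commutes with strict base change.

\begin{proposition}\label{prop:natural}\mbox{}
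\begin{enumerate}
\item If $X$ is a log scheme that is log smooth over a scheme $S$, then $E_X^\kn$ is the direct image of $E$ from $X^\circ$, and $\Phi^*_X$ is restriction along $X^\circ\subseteq\sqrt[\infty]{X}$. The same holds after base change to any prestack over $S$.
\item Any morphism $f\colon X\to Y$ of log schemes over $S$ induces a map $f^*E^\kn_Y\to E^\kn_X$. Under $\Phi^*$, it is compatible with the map $f^*E^\rt_Y\to E^\rt_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) the map $c$ is smooth by (L3), so Lemma \ref{lem:smooth} applies locally on $X$.

For (2), let $\cL^1$ be the stack of morphisms of log structures, with source and target maps $\sigma,\theta\colon\cL^1\to\cL$. The morphism $f^*\cM_Y\to\cM_X$ is classified by a map $X\to\cL^1_S$. By Proposition \ref{prop:basechange}, it suffices to work on $\cL_S^1$.

A log structure that maps to the trivial one is trivial, so the base change of $j$ along $\theta$ is an open immersion $j^1\colon S\to\cL^1_S$. The map $\theta$ is \'etale by (L3). Moreover, $\cL^1$ has a smooth cover by affine schemes to which all points lift \cite[Theorem 1.2]{DH}. Applying Lemma \ref{lem:smooth} on this cover gives $\theta^*j_*E=j^1_*E$. Maps into $\theta^*j_*E$ are therefore determined by their restriction to $S$. The identity of $E$ yields both the map $\sigma^*j_*E\to\theta^*j_*E$ and the compatibility.
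\end{proof}

\section{Local models for log structures}\label{sec:local}

We now construct, around each point of $\cL$, a smooth chart with a contracting action. These charts replace the neighborhoods of \cite[Lemma 5.3]{CSST}.

Let $P$ be a sharp fs monoid with $d$ indecomposable elements, and let $\Gamma\subseteq\Aut(P)$ be a subgroup. Put
$$A_P=\Spec\bZ[P],\qquad T_P=\Spec\bZ[P^\gp],\qquad H=T_P\rtimes\Gamma.$$
The group $H$ acts on the log scheme $A_P$, and the indecomposable elements embed it in $\GL_d$ as a group of monomial matrices. The quotient $Z=\GL_d/H$ is smooth and affine over $\bZ$. We consider the log scheme
$$p\colon W=\GL_d\times^HA_P\to Z.$$
\'Etale locally on $Z$ it is $Z\times A_P$, so it is log smooth over $\bZ$. The vertex of $A_P$ gives a section $s\colon Z\to W$.

Let $T\subseteq A$ be the twists of $T_P\subseteq A_P$ by the $\Gamma$-torsor $\GL_d/T_P\to Z$. Then $A$ is a monoid scheme over $Z$ that acts on $W$, and $p^\circ\colon W^\circ\to Z$ is a $T$-torsor.

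\begin{lemma}\label{lem:lift}
Let $x\colon\Spec\kappa\to\cL$ be a point. Let $P=\Mbar_{\bar x}$, and let $\Gamma$ be the image of the absolute Galois group of $\kappa$ in $\Aut(P)$. Then $x$ factors through $Z\xrightarrow{s}W\to\cL$.
\end{lemma}

\begin{proof}
\'Etale locally, the log structure of $x$ is $P\oplus\cO^\times$, with all non-units mapping to zero. Its sheaf of automorphisms is $T_P\rtimes\Aut(P)$. So $x$ is the twist of this log structure by a torsor, which reduces to $H$ by the choice of $\Gamma$. By Hilbert's Theorem 90, every $H$-torsor over $\kappa$ is the fiber of $\GL_d\to Z$ over a $\kappa$-point. Finally, $s^*\cM_W$ is the twist of $P\oplus\cO^\times$ by $\GL_d\to Z$.
\end{proof}

\begin{lemma}\label{lem:vertex}
If $K\in\SH(W_S)$ is pulled back from $\cL_S$, then $p_*K\to s^*K$ is an equivalence.
\end{lemma}

\begin{proof}
Choose a homomorphism $\lambda\colon P\to\bN$ with $\lambda^{-1}(0)=0$. Summing its translates, we may assume that it is $\Gamma$-invariant. It defines an action of $\bA^1$ on $A_P$ that commutes with $H$ and contracts $A_P$ to its vertex. So $\bA^1$ contracts $W$ to $s(Z)$. The group $\Gm$ acts by automorphisms of the log scheme $W$, so the action and the projection define isomorphic maps $\Gm\times W\to\cL$. Now apply Lemma \ref{lem:contraction}.
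\end{proof}

\begin{proposition}\label{prop:toric}
Let $E\in\SH(S)$. Suppose that $E$ is torsion, or that $E=E^-$ and $\Gamma$ is trivial. Then restriction along $W^\circ\subseteq\sqrt[\infty]{W}$ gives an equivalence $(p\pi)_*E\to p^\circ_*E$ in $\SH(Z_S)$.
\end{proposition}

\begin{proof}
Consider the morphism of log schemes
$$W^\circ\times_ZA\to W,\qquad(w,a)\mapsto a^nw.$$
It identifies the characteristic sheaf of the source with the pullback of $\frac1n\Mbar_W$, so it lifts to a map $W^\circ\times_ZA\to\sqrt[n]{W}$. The lift is invariant under the action $t(w,a)=(t^{-n}w,ta)$ of $T$, since this is an action by automorphisms of log schemes over $W$.

The lift is in fact a $T$-torsor. This can be checked \'etale locally on $Z$, where we can replace $W$ by $A_P$. By (L2), $\sqrt[n]{A_P}$ is the pullback to $A_P$ of the $n$-th power map of $[A_P/T_P]$. Its tautological $T_P$-torsor is
$$\{(b,w,a)\in A_P\times T_P\times A_P\mid b=a^nw\}\cong T_P\times A_P,$$
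as required.

The transition map from level $nk$ to level $n$ is $(w,a)\mapsto(w,a^k)$. Let $A_\infty$ be the limit of copies of $A$ along the power maps. We obtain a $T$-solenoid
$$q\colon W^\circ\times_ZA_\infty\to\sqrt[\infty]{W}.$$
Now base change to $S$, and consider direct images of $E$ on $Z_S$. By Proposition \ref{prop:acyclic}, $q$ induces an equivalence on them.

The homomorphism $\lambda$ also contracts $A$ to its vertex. By Lemma \ref{lem:contraction} and continuity, applied over each test scheme, the projection $W^\circ\times_ZA_\infty\to W^\circ$ induces an equivalence as well. Hence so does its section $w\mapsto(w,1)$. The composite of this section with $q$ is the inclusion $W^\circ\subseteq\sqrt[\infty]{W}$.
\end{proof}

\section{The equivalence}\label{sec:equivalence}

\begin{theorem}\label{thm:main}
Let $X$ be an fs log scheme over $S$, or more generally a prestack over $\cL_S$. If $E\in\SH(S)$ is torsion, then $\Phi_X^*\colon E^\rt_X\to E^\kn_X$ is an equivalence. For arbitrary $E$, it is an equivalence after profinite completion.
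\end{theorem}

\begin{proof}
The second statement follows from the first, applied to $E/m$. So let $E$ be torsion, and let $K$ be the cofiber of $\Phi^*_{\cL_S}$. The cofiber of $\Phi_X^*$ is $c^*K$, so it suffices to show that $K$ vanishes at each point of $\cL_S$.

By Lemma \ref{lem:lift}, such a point factors through $s\colon Z_S\to W_S$ for suitable $P$ and $\Gamma$. By Lemma \ref{lem:vertex} we have $s^*K=p_*K$. By Propositions \ref{prop:basechange} and \ref{prop:natural}(1), $p_*K$ is the cofiber of the restriction map $(p\pi)_*E\to p^\circ_*E$. It vanishes by Proposition \ref{prop:toric}.
\end{proof}

Combining the theorem with Proposition \ref{prop:natural}(1) gives the following.

\begin{corollary}
Let $X$ be log smooth over a scheme $S$. For all $E\in\SH(S)$ and $m\geq1$, the inclusion $X^\circ\subseteq\sqrt[\infty]{X}$ induces an isomorphism on $E/m$-cohomology.
\end{corollary}

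We now turn to the map before completion. Call a point $x$ of $X$ \emph{split} if the Galois group acts trivially on $\Mbar_{\bar x}$. Every point becomes split after a finite separable extension.

An object $K=K^+$ over a field vanishes if it vanishes after such an extension $z$. Indeed, the Euler characteristic of $z$ has non-zero rank, so $K$ is a retract of $z_*\one\otimes K=z_*z^*K$. Vanishing of plus parts can therefore be tested at split points.

\begin{lemma}\label{lem:plus}\mbox{}
\begin{enumerate}
\item At a split point $x$ of rank $r$ we have
$$x^*E^\kn_X\simeq\bigoplus_{i=0}^r\big(x^*E(-i)[-i]\big)^{\oplus\binom ri},$$
and the unit $E\to E^\kn_X$ is the inclusion of the summand $i=0$.
\item If $E=E^+$, the unit $E\to E^\rt_X$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the point $x$ factors through a local model with $\Gamma$ trivial. Lemma \ref{lem:vertex} gives $s^*E^\kn_{W_S}=p^\circ_*E$. Now $p^\circ$ is a $\Gm^r$-torsor, so by \eqref{eq:projection} the fiber of this object at $x$ is $M(\Gm^r)^\vee\otimes x^*E$.

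For (2), Proposition \ref{prop:basechange} allows us to assume that $X$ is a split point. It has a chart with monoid $P=\Mbar_{\bar x}$ that maps it to the vertex. Take the frame given by the indecomposable elements, and use the notation of the proof of that proposition. Then $X_n$ is a nilpotent thickening of $X$, so $\widetilde Q_n$ is a nilpotent thickening of $G/\mu_n(P)$. The map $G/\mu_n(P)\to\widetilde Q_1=G$ is an isogeny of split tori. In suitable bases it is a product of power maps of $\Gm$. By Lemma \ref{lem:power}(1), $\rho_{1*}E\to\rho_{n*}E$ is an equivalence.

By \eqref{eq:continuity}, the composite
$$\rho_{1*}E\to\pi_*\pi^*\rho_{1*}E=\pi_*(B_1\otimes E)\to\pi_*(B\otimes E)$$
is therefore an equivalence. The second arrow is an equivalence by Lemma \ref{lem:power}(1), hence so is the first. Since $E$ is a retract of $\rho_{1*}E$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:fracture}
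Suppose that $E^-=0$, or that every point of $X$ with values in a formally real field is split. Then $\Phi_X^*$ induces an equivalence
$$E^\rt_X\simeq E^\kn_X\times_{(E^+)^\kn_X}E^+.$$
The cofiber of $\Phi^*_X$ at a split point $x$ of rank $r$ is
$$\bigoplus_{i=1}^r\big(x^*E^+(-i)[-i]\big)^{\oplus\binom ri}.$$
In particular, $\Phi_X^*$ is an equivalence if and only if $E^+$ vanishes at every point of positive rank.
\end{theorem}

\begin{proof}
We first check that $\Phi_X^*$ is an equivalence for $E^-$. There is nothing to prove if $E^-=0$, so assume the second hypothesis. At a point that is not formally real, both sides vanish, because they are modules over $\one^-$. Any other point is split. There the proof of Theorem \ref{thm:main} applies, using the second case of Proposition \ref{prop:toric}.

The fiber of $E\to E^+$ is an extension of $E^-$ by a torsion object, so $\Phi_X^*$ is an equivalence for it. The square formed by $\Phi_X^*$ and $E\to E^+$ is therefore cartesian. Lemma \ref{lem:plus}(2) identifies $(E^+)^\rt_X$ with $E^+$, and Lemma \ref{lem:plus}(1) computes the cofiber. The cofiber is its own plus part, so its vanishing can be tested at split points.
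\end{proof}

\section{The profinite motive of a log scheme}\label{sec:motive}

In this section $S$ is noetherian of finite dimension, and $X$ is a log scheme locally of finite type over $S$.

\subsection{The pro-system of root stacks}
We write $H^i(\sqrt[n]{X},\bZ/m(w))$ for the cohomology of $\sqrt[n]{X}$ with coefficients in $\HZ/m$. We write $H^i_\kn(X,\bZ/m(w))$ for the cohomology of $X$ with coefficients in $(\HZ/m)^\kn_X$.

\begin{theorem}\label{thm:pro}
Let $E\in\SH(S)$ be an $\HZ$-module. Then both maps
$$\colim_n\pi_{n*}E\to E^\rt_X\to E^\kn_X$$
are equivalences after profinite completion. If $X$ is of finite type over $S$, then for all $i,w\in\bZ$ and $m\geq1$,
$$\colim_nH^i\big(\sqrt[n]{X},\bZ/m(w)\big)\cong H^i_\kn\big(X,\bZ/m(w)\big).$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, only the first map needs attention. The question is Nisnevich local, so assume that $X$ is affine and choose a frame as in the proof of Proposition \ref{prop:basechange}. Consider the square
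$$\xymatrix{\colim_n\pi_{n*}(E/m)\ar[r]\ar[d]&\pi_*(E/m)\ar[d]\\
\colim_n\rho_{n*}(E/m)\ar[r]&(\pi q)_*(E/m).}$$
The bottom map is an equivalence by \eqref{eq:continuity}, and the right map is one by Proposition \ref{prop:acyclic}. The fiber of the left map is
$$\colim_n\pi_{n*}\big(C(L_n)^\vee\otimes E/m\big).$$
The transition map from $n$ to $nk$ factors through $\pi_{nk*}([k]^\vee\otimes E/m)$, where $[k]$ is the power map over $\sqrt[nk]{X}$. Take $k$ as in Lemma \ref{lem:power}(3). Dualizing that null map in $\HZ$-modules and tensoring with $E$ shows that $[k]^\vee\otimes E/m$ is null. So the colimit vanishes.

The last statement follows because $\one\in\SH(X)$ is compact.
\end{proof}

\begin{example}\label{ex:K}
The hypothesis on $E$ cannot be dropped. Let $X$ be the standard log point over $S=\Spec\bC$, let $\ell$ be a prime, and let $E=\KGL/\ell$. The stack $\sqrt[n]{X}$ is a nilpotent thickening of $\class\mu_n$, which is the complement of the zero section in the line bundle of weight $n$ on $\class\Gm$. The cohomology of $\class\Gm$ is that of $\bP^\infty$. Since $\bC$ has no negative $K$-groups, the Gysin sequence gives
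$$E^{0,0}\big(\sqrt[n]{X}\big)=\bF_\ell[[t-1]]/(t^n-1)=\bF_\ell[\bZ/\ell^a],$$
where $\ell^a$ is the largest power of $\ell$ dividing $n$. The colimit over $n$ is the infinite group algebra $\bF_\ell[\bQ_\ell/\bZ_\ell]$. On the other hand, Theorem \ref{thm:main} and Lemma \ref{lem:plus}(1) give
$$E^{0,0}\big(\sqrt[\infty]{X}\big)=E^{0,0}(\Gm)=\bF_\ell.$$
\end{example}

\subsection{Park's cohomology of log schemes}
Park extends $\SH$ to log schemes with Zariski log structure, and thereby defines their $E$-cohomology \cite{Park1}. It is the cohomology of $\tau_*E$, where $\tau$ is the morphism from $X$ to its underlying scheme.

\begin{proposition}\label{prop:park}
Suppose that $S$ is separated, and that $X$ is separated of finite type over $S$ with Zariski log structure. Then $\tau_*E\simeq E^\kn_X$.
\end{proposition}

\begin{proof}
We work in Park's full subcategory $\SH^{\mathrm{ex}}$, which contains $E$ and equals $\SH$ on schemes. By \cite[Theorems 1.2.1 and 2.3.5]{Park2}, it has the following properties. It satisfies localization and base change for strict smooth morphisms. Direct images along proper morphisms, such as $\tau$, commute with extension by zero. On a log scheme $Y$ that is log smooth over $S$, the object $E$ is the direct image of its restriction to $Y^\circ$.

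It follows that $\tau_*E$ commutes with pullback along strict closed immersions and strict smooth morphisms. Hence it commutes with pullback along all strict morphisms. Restrict the test schemes to affine schemes of finite type over $S$, and let $\cL'\subseteq\cL_S$ be the sub-prestack of Zariski log structures. Then $\tau_*E$ and $E^\kn$ both define objects $K\in\SH(\cL')$ with $j^*K=E$.

The maps $A_{P,S}\to\cL'$ are smooth, and they are jointly surjective Zariski locally. For both objects, Lemma \ref{lem:smooth} shows that the unit $K\to j_*E$ is an equivalence on each $A_{P,S}$. So both objects are equivalent to $j_*E\in\SH(\cL')$.
\end{proof}

\subsection{The Betti realization}\label{sec:betti}
Let $S=\Spec\bC$. We explain how Theorem \ref{thm:main} specializes to the theorem of \cite{CSST}. On quasi-projective schemes, the Betti realization preserves colimits and commutes with inverse images. It also commutes with direct images of compact objects \cite{AyoubBetti}.

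Let $X$ be affine with a chart $c\colon X\to A_{P,\bC}$, and use the frame given by the indecomposable elements of $P$. By Proposition \ref{prop:acyclic} and \eqref{eq:continuity}, $(\one/m)^\rt_X$ realizes to $\colim_nR\rho_{n*}\bZ/m$. This equals $\colim_nR\pi_{n*}\bZ/m$, because the $k$-th power map of a torus acts by $k^i$ on $H^i$.

The space $(A_{P,\bC})_\kn$ is a manifold with boundary whose interior is the torus \cite[Section V.1]{Ogus}. By topological proper base change, $(\one/m)^\kn_X$ therefore realizes to $R\tau_*\bZ/m$, where now $\tau\colon X_\kn\to X_{an}$. So $\Phi_X^*$ realizes to an equivalence
$$\colim_nR\pi_{n*}\bZ/m\xrightarrow{\ \sim\ }R\tau_*\bZ/m.$$
This map is pullback along the map $\Phi_X$ of \cite{CSST}. Indeed, both maps are pulled back from $A_{P,\bC}$. There they are determined by their restrictions to the torus, where both are the identity.

Take stalks in degree one at a point of rank $r$. We find that $\Phi_X$ exhibits the pro-group $\{(\bZ/n)^r\}_n$ as the profinite completion of $\pi_1((S^1)^r)$. The fibers are aspherical and $\bZ^r$ is a good group, so $\Phi_X$ is a profinite equivalence on fibers. Gluing by \cite[Lemmas 5.3 and 6.1]{CSST} then gives \cite[Theorem 6.4]{CSST}.

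\appendix
\section{}\label{appendix}

We collect the standard results used above.

\subsection{Motivic spectra}
All schemes in this list are quasi-compact and quasi-separated.

\begin{itemize}
\item[(M1)] $\SH$ satisfies Nisnevich descent, homotopy invariance, localization, smooth and proper base change, and the smooth and proper projection formulas. It is invariant under nilpotent thickenings, and Thom spectra of vector bundles are invertible. For $u$ finite \'etale, $u_\sharp\simeq u_*$, and this functor preserves dualizable objects. See \cite{Ayoub,CD} and \cite[Appendix C]{Hoyois}.

\item[(M2)] The unit $\one$ is compact. If $f\colon Y\to U$ is a cofiltered limit of affine morphisms $f_n\colon Y_n\to U$, then $f_*f^*E=\colim_nf_{n*}f_n^*E$ for every $E\in\SH(U)$. See \cite[Appendix C]{Hoyois}.

\item[(M3)] On a scheme of finite Krull dimension, the pullbacks to the residue fields are jointly conservative \cite[Proposition B.3]{BH}.

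\item[(M4)] For a field $\kappa$, the endomorphism ring of $\one$ is the Grothendieck--Witt ring $\GW(\kappa)$; see \cite{Morel} and \cite[Theorem 10.12]{BH}. The $k$-th power map of $\bA^1/(\bA^1\setminus0)$ has rank $k$. Over $\bR$, the signature is the degree of the real realization.

The Euler characteristic of a finite \'etale $\kappa$-scheme is its trace form \cite[Theorem 1.9]{Hoyois}. Its rank is the degree, and its signature at an ordering is the number of points over the real closure.

Every prime ideal of $\GW(\kappa)$ is the preimage of a prime ideal of $\bZ$ under the rank or under a signature \cite[Chapter III]{MH}. Hence an element whose rank and signatures are divisible by $\ell$ is nilpotent modulo $\ell$. An element is invertible on $\one^+$ if its rank is non-zero. It is invertible on $\one^-$ if all its signatures are non-zero, and nilpotent on $\one^-$ if they all vanish. In particular, $\one^-=0$ unless $\kappa$ is formally real.

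\item[(M5)] $\HZ$ is Spitzweck's motivic cohomology spectrum \cite{Spitzweck}, pulled back from $\Spec\bZ$. It is an oriented commutative algebra. On a smooth $\bZ$-scheme $Y$, its cohomology in weight zero is $H^0(Y,\bZ)$, placed in degree zero.
\end{itemize}

\subsection{Log structures and root stacks}

\begin{itemize}
\item[(L1)] Near a geometric point $\bar x$, an fs log scheme has \'etale locally a chart with monoid $\Mbar_{\bar x}$ \cite[Proposition 2.1]{Olsson}. A sharp fs monoid is generated by its finitely many indecomposable elements.

\item[(L2)] A log structure determines a symmetric monoidal functor from $\Mbar$ to line bundles with a section, and $\sqrt[n]{X}$ classifies its extensions to $\frac1n\Mbar$. Given a chart $X\to A_P$ with $P$ sharp, $\sqrt[n]{X}$ is the pullback to $X$ of the $n$-th power map of $[A_P/T_P]$. Equivalently, it is $[X_n/\mu_n(P)]$, where $X_n=X\times_{A_P}A_{\frac1nP}$ and $\mu_n(P)$ is the Cartier dual of $\frac1nP^\gp/P^\gp$. See \cite[Section 4]{BV} and \cite[Section 3]{TV}.

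\item[(L3)] The stack $\cL$ of fs log structures is algebraic and locally of finite presentation over $\bZ$, with finitely presented diagonal. A log scheme $X$ is log smooth over $S$ if and only if $X\to\cL_S$ is smooth \cite{Olsson}. The stack $\cL^1$ of morphisms of fs log structures is algebraic in the same sense, and the target map $\cL^1\to\cL$ is \'etale \cite[Section 2]{Olsson2}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ayoub} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).

\bibitem{AyoubBetti} J. Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010).

\bibitem{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

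\bibitem{BLMP} F. Binda, T. Lundemo, A. Merici and D. Park, \emph{Logarithmic TC via the infinite root stack and the Beilinson fiber square}, Trans. Amer. Math. Soc. 379 (2026).

\bibitem{BV} N. Borne and A. Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. 231 (2012).

\bibitem{CSST} D. Carchedi, S. Scherotzke, N. Sibilla and M. Talpo, \emph{Kato--Nakayama spaces, infinite root stacks and the profinite homotopy type of log schemes}, Geom. Topol. 21 (2017), 3093--3158.

\bibitem{CSST2} D. Carchedi, S. Scherotzke, N. Sibilla and M. Talpo, \emph{On the profinite homotopy type of log schemes}, arXiv:1905.06243.

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{DH} N. Deshmukh and J. Hall, \emph{On the motivic homotopy type of algebraic stacks}, arXiv:2304.10631.

\bibitem{EHIK} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).

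\bibitem{Howell} N. Howell, \emph{Motives of log schemes}, Ph.D. thesis, University of Oregon, 2017.

\bibitem{Hoyois} M. Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem{KN} K. Kato and C. Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\bC$}, Kodai Math. J. 22 (1999).

\bibitem{KR} A. Khan and C. Ravi, \emph{Generalized cohomology theories for algebraic stacks}, arXiv:2106.15001.

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{Mathew} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Morel} F. Morel, \emph{$\bA^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

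\bibitem{Ogus} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

\bibitem{Olsson} M. Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem{Olsson2} M. Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. 333 (2005).

\bibitem{Park1} D. Park, \emph{$\bA^1$-homotopy theory of log schemes}, arXiv:2205.14750.

\bibitem{Park2} D. Park, \emph{Log motivic exceptional direct image functors}, arXiv:2403.06692.

\bibitem{Richarz} T. Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, arXiv:1611.01669.

\bibitem{Shuklin} G. Shuklin, \emph{A Voevodsky motive associated to a log scheme}, arXiv:2209.03720.

\bibitem{Spitzweck} M. Spitzweck, \emph{A commutative $\bP^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

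\bibitem{Springer} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

\bibitem{TV} M. Talpo and A. Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. Lond. Math. Soc. 116 (2018).

\bibitem{TV2} M. Talpo and A. Vistoli, \emph{The Kato--Nakayama space as a transcendental root stack}, arXiv:1611.04041.

\end{thebibliography}

\end{document}
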